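\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Es}{esc}
\DeclareMathOperator{\capac}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Harmonic activation and transport in four dimensions]{Transience of Harmonic Activation and Transport\\ in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

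\begin{document}

\begin{abstract}
Harmonic activation and transport (HAT) is a Markov chain that moves the $n$ elements of a set one at a time, using harmonic measure to choose an element and random walk to relocate it. HAT is positive recurrent on $\Z^2$ and, when $n\ge4$, transient on $\Z^d$ for $d\ge5$. A scaling heuristic predicts recurrence in four dimensions.

We prove that the typical behavior in four dimensions is instead transience, with a threshold of six elements. Call a Cayley graph of an abelian group of rank four a lattice. For each $n$, on all but finitely many lattices of any given degree, HAT is positive recurrent if $n\le3$, null recurrent if $n\in\{4,5\}$, and transient if $n\ge6$. For example, adding one long step and its inverse to the generators of $\Z^4$ produces transience. The mechanism differs from the one in higher dimensions: the diameter eventually exceeds $t^{1/2-o(1)}$, although clusters never stop merging. We also prove that, for each $n$, HAT is positive recurrent on the product of $\Z^4$ with a large complete graph. The recurrence of HAT in four dimensions therefore depends on the generating set, and not only on the group.
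\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Harmonic activation and transport (HAT) was introduced by Calvert, Ganguly, and Hammond \cite{CGH}. It is a relative of diffusion-limited aggregation \cite{WS} in which the number of particles is conserved. At each step, harmonic measure selects an element of a finite set. The element then performs a random walk, and it stops just before it would hit another element. The basic question about HAT is whether the set holds together or disperses. This paper studies that question in four dimensions, which is the borderline case.

By a \emph{lattice} $\Gamma$ we mean the Cayley graph of an abelian group of rank four, with respect to a finite symmetric generating set that excludes $0$. Let $\P_x$ be the law of simple random walk $(S_j)$ on $\Gamma$ from $x$, and let $\tau_A=\inf\{j\ge1:S_j\in A\}$. For a finite set $U$ and $x\in U$, put
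\[
\Es_U(x)=\P_x(\tau_U=\infty),\qquad \capac_U=\sum_{x\in U}\Es_U(x).
\]
The harmonic measure of $x$ in $U$ is $\Es_U(x)/\capac_U$. A \emph{configuration} is a finite set with at least two elements.

\begin{definition}[Harmonic activation and transport]
For a configuration $U$ and $x\in U$, write $\tau=\tau_{U\setminus\{x\}}$ and
\begin{equation}\label{rates}
r_U(x,y)=\Es_U(x)\,\P_x(S_{\tau-1}=y\mid\tau<\infty).
\end{equation}
HAT is the Markov chain $(U_t)$ which, from $U$, makes the move $(x,y)$ with probability $r_U(x,y)/\capac_U$. This move replaces $U$ by $(U\setminus\{x\})\cup\{y\}$. We say that $x$ is activated and transported to $y$.
\end{definition}

This is the definition of \cite{Cal}, with $\Gamma$ in the place of $\Z^d$. We write $n=|U_0|$ and view configurations up to translation. For each $n$, a line segment can be reached from every configuration (Lemma~\ref{segments}). The chain thus has exactly one closed communicating class, and the terms recurrent and transient refer to this class.

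It was proved in \cite{CGH} that HAT on $\Z^2$ is positive recurrent for every $n$. Calvert \cite{Cal} proved that HAT on $\Z^d$ is transient when $d\ge5$ and $n\ge4$. In that case, the set ultimately consists of clusters with two or three elements, called dimers and trimers, which move apart and never again exchange an element. The same paper gives a heuristic which points to recurrence when $d\in\{3,4\}$, and it leaves these dimensions open. The heuristic uses only the decay exponent of Green's function, so it applies equally to every four-dimensional lattice. We will see that its conclusion fails on most of them.

\begin{definition}[Thickness]
The thickness $m$ of a lattice is the largest finite index of a subgroup generated by four of its generators.
\end{definition}

The nearest-neighbor lattice $\Z^4$ has thickness one. Two lattices of degree ten and thickness $m\ge3$ are the product $\Z^4\times C_m$ with a cycle, and the group $\Z^4$ with generators $\pm u_1,\dots,\pm u_4,\pm mu_1$, where $(u_i)$ is the standard basis. Up to isomorphism, only finitely many lattices have a given degree and thickness (see Section~\ref{sec main}).

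\begin{theorem}[Classification on thick lattices]\label{thm class}
For every $\Delta$ there is $c_*>0$ with the following property. If $\Gamma$ has degree at most $\Delta$ and thickness $m$, and if $2\le n\le c_*m^{1/12}$, then HAT on $\Gamma$ is
\begin{itemize}
\item positive recurrent if $n\in\{2,3\}$,
\item null recurrent if $n\in\{4,5\}$, and
\item transient if $n\ge6$.
\end{itemize}
In particular, for each $n$ and $\Delta$, this classification holds on all but finitely many lattices of degree at most $\Delta$.
\end{theorem}

The next two results describe how transience occurs. The first says that the set spreads at least at the diffusive rate, up to logarithms.

\begin{theorem}[Growth of the diameter]\label{thm growth}
In the transient case of Theorem~\ref{thm class}, from every initial configuration, almost surely
\[
\diam(U_t)\ge t^{1/2}(\log t)^{-11}\quad\text{for all large $t$.}
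\]
\end{theorem}

The second says that the set nevertheless never settles into separate dimers and trimers. The mechanism of \cite{Cal} is thus unavailable on every four-dimensional lattice, including $\Z^4$.

\begin{theorem}[Clusters never stop merging]\label{thm merge}
On every lattice, for every $n\ge4$ and every initial configuration, almost surely $U_t$ contains a connected set of four elements for infinitely many $t$. If $n\in\{4,5\}$, then HAT is recurrent.
\end{theorem}

Our last result shows that the bound on the degree in Theorem~\ref{thm class} cannot be dropped. Let $\Z^4\times K_m$ be the Cartesian product of $\Z^4$ with the complete graph on $m$ vertices.

\begin{theorem}[Positive recurrence]\label{thm pos}
For every $n\ge2$ there is $m_0$ such that HAT with $n$ elements is positive recurrent on $\Z^4\times K_m$ whenever $m\ge m_0$.
\end{theorem}

Both $\Z^4\times C_m$ and $\Z^4\times K_m$ are Cayley graphs of $\Z^4\times\Z/m\Z$. So, for every $n\ge6$, there is a group on which HAT is transient for one generating set and positive recurrent for another. Table~\ref{table} collects the classifications.

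\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\toprule
Graph & $n=2,3$ & $n=4,5$ & $n\ge6$\\
\midrule
$\Z^2$ \cite{CGH} & pos.\ recurrent & pos.\ recurrent & pos.\ recurrent\\
$\Z^4\times K_m$, $m\ge m_0(n)$ & pos.\ recurrent & pos.\ recurrent & pos.\ recurrent\\
Degree $\le\Delta$, $m\ge m_0(n,\Delta)$ & pos.\ recurrent & null recurrent & transient\\
$\Z^d$, $d\ge5$ \cite{Cal} & pos.\ recurrent & transient & transient\\
\bottomrule
\end{tabular}
\medskip
\caption{The phases of HAT. The middle rows are proved here.}\label{table}
\end{table}

We do not classify HAT on any single lattice for all $n$ at once. In particular, we do not decide whether HAT on the nearest-neighbor lattice $\Z^4$ is recurrent for large $n$. Our results show that the answer cannot follow from the dimension alone.

\subsection*{A heuristic which suggests that six is the threshold}
Two dimers at distance $R$ need about $R^2$ steps to double their distance. In four dimensions, they exchange an element with probability about $\kappa R^{-2}$ per step, where $\kappa$ depends on the lattice. The chance of an exchange during one doubling is then governed by $\kappa$ and not by $R$. This chance is positive, so exchanges never stop. When $n\le5$, one encounter can bring all of the elements together, and HAT is recurrent.

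On a thick lattice of bounded degree, $\kappa$ is of order $1/m$. Many doublings then occur between exchanges, and four or five elements are only null recurrent. Now let $n\ge6$. For the whole set to collapse, a last distant dimer must join the other $n-2\ge4$ elements at a time when these are close together. But they rarely are. A typical exchange therefore undoes only a few doublings, and the diameter escapes to infinity. On $\Z^4\times K_m$, by contrast, clusters move slowly, exchanges outpace doublings, and the set collapses.

Several ideas below come from earlier work. Following dimers and trimers through successive doublings, comparing them with independent copies, and forming them by ``treadmilling'' are from \cite{Cal}. Lemma~\ref{formation} is a version of the formation theorem there. Regeneration was used in \cite{CGH} to show that HAT diffuses. Thresholds in the number of elements are studied for a related chain in \cite{Cal2}. For a Fleming--Viot system whose collapse is likewise decided by a constant in a scale-invariant dynamics, see \cite{BBP}. The main difference from \cite{Cal} is that the dimer--trimer picture now breaks down infinitely often, so we must control what happens after each breakdown.

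\subsection*{Organization}
Section~\ref{sec main} derives Theorems~\ref{thm class} and~\ref{thm growth} from two propositions and Theorem~\ref{thm merge}. Section~\ref{sec inputs} contains the basic estimates. The two propositions are proved in Sections~\ref{sec climb} and~\ref{sec wide}, and Theorem~\ref{thm merge} is proved in Section~\ref{sec merge}. Sections~\ref{sec fiber} and~\ref{sec pos} prove Theorem~\ref{thm pos}.

\subsection*{Conventions and notation}
Fix generators $e_1,\dots,e_4$ which generate a subgroup $H$ of index $m$, the thickness. Let $x\mapsto\bar x$ be the homomorphism to $\R^4$ that sends them to the standard basis, and let $\|x\|$ be the Euclidean norm of $\bar x$. Balls for $\|\cdot\|$ are finite. By Cramer's rule and the maximality of $m$, every generator $g$ has $\bar g\in[-1,1]^4$, so $\|g\|\le2$. The symbols $\dist$ and $\diam$ refer to $\|\cdot\|$, while $d(x,y)$ and $\diam_\Gamma$ refer to the graph distance. A \emph{segment} is a translate of $L_k=\{je_1:0\le j<k\}$.

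From here on, we run HAT in \emph{continuous time}: the move $(x,y)$ occurs at rate $r_U(x,y)$, and the law of the process is $\PP_U$. The total rate $\capac_U$ lies between $\capac_{\{0\}}>0$ and $n$. This time change therefore preserves the classification, and the time of the $j$th move is eventually comparable to $j$.

We often \emph{force} moves. Suppose that a strategy prescribes at most $N$ successive moves (or types of move), each of rate at least $c$. The probability that these are exactly the moves in a given unit time interval is then bounded below in terms of $c$, $N$, and $n$.

In Sections~\ref{sec main}--\ref{sec wide}, positive constants $c,C$ depend only on $\Delta$, while $c_\Gamma,C_\Gamma$ may depend on $\Gamma$ and $n$. Their values can change from line to line.

\section{Proof of Theorems \ref{thm class} and \ref{thm growth}}\label{sec main}

We need two notions of a spread-out configuration. The first is the one from which growth is easy. The second is weaker, but it survives an exchange.

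\begin{definition}[Dilute, wide]
A configuration is $s$-dilute if it can be partitioned into parts at mutual distance at least $s$, such that each part has two or three elements, contains two adjacent vertices, and has $\diam_\Gamma\le s^{1/2}$. It is $R$-wide if it has elements $u\ne v$ and $u'\ne v'$ with
\[
d(u,v)\le R^{3/5},\qquad d(u',v')\le R^{3/5},\qquad \|u-u'\|\ge R.
\]
\end{definition}

If $n\ge4$ and $s\ge1$, then an $s$-dilute configuration is $s$-wide. In the next two propositions, $\Gamma$ has degree at most $\Delta$, the constant $c_*=c_*(\Delta)$ is sufficiently small, and
\begin{equation}\label{standing}
4\le n\le c_*m^{1/12}.
\end{equation}

\begin{proposition}\label{prop climb}
There is $a=a(\Gamma,n)\ge4$ such that the following hold for all $k\ge0$.
\begin{enumerate}[(a)]
\item From any configuration, there is a (randomized) stopping time $\theta_k$ such that $U_{\theta_k}$ is $2^ka$-dilute and $\EE\theta_k\le C_\Gamma4^k$.
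\item From an $a$-dilute configuration, with probability at least $(9/10)^{k+1}$, the set $U_t$ is disconnected for all $t\le4^k$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop wide}
Suppose also that $n\ge6$. If $U$ is $R$-wide and $r\ge1$, then
\[
\PP_U\Big(\inf_{t\ge0}\diam(U_t)<r\Big)\le C_\Gamma(r/R)^{1/8}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm growth}]
By Proposition~\ref{prop climb}(a) and Markov's inequality, $\PP(\theta_k>k^24^k)\le C_\Gamma k^{-2}$. By Proposition~\ref{prop wide}, applied at time $\theta_k$, for large $k$ we have
\[
\PP\Big(\inf_{t\ge\theta_k}\diam(U_t)<2^kk^{-9}\Big)\le C_\Gamma k^{-9/8}.
\]
Both bounds are summable. Hence, almost surely, for all large $k$ and all $t$ between $k^24^k$ and $(k+1)^24^{k+1}$,
\[
\diam(U_t)\ge2^kk^{-9}\ge\tfrac14t^{1/2}(\log t)^{-10}.
\]
The spare logarithm absorbs the change to discrete time.
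\end{proof}

\begin{proof}[Proof of Theorem \ref{thm class}]
The case $n\le3$ follows from Lemma~\ref{small}(a) below, and the case $n\ge6$ follows from Theorem~\ref{thm growth}. Let $n\in\{4,5\}$. HAT is recurrent by Theorem~\ref{thm merge}. By Lemma~\ref{segments}, it can pass from a segment to an $a$-dilute configuration, and it can do so without first returning to a segment. By Proposition~\ref{prop climb}(b), the expected return time is then at least $c_\Gamma(9/10)^k4^k$ for every $k$. It is therefore infinite.

It remains to see that finitely many lattices have degree at most $\Delta$ and thickness $m$. Such a lattice is $\Z^D/\Lambda$ for some $D\le\Delta$, with generators $\pm e_1,\dots,\pm e_D$ given by the standard basis. The projection $\Lambda'$ of $\Lambda$ to the last $D-4$ coordinates has index $m$ in $\Z^{D-4}$. Moreover, $(k,k')\in\Lambda$ if and only if $k'\in\Lambda'$ and $k=-\sum_{j>4}k'_j\bar e_j$. There are finitely many choices for $\Lambda'$, and for the vectors $\bar e_j\in m^{-1}\Z^4\cap[-1,1]^4$.
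\end{proof}

\section{Inputs to the proofs of Propositions \ref{prop climb} and \ref{prop wide}}\label{sec inputs}

The results of this section hold on every lattice of degree at most $\Delta$. They do not require \eqref{standing}.

\subsection{Hitting probabilities}

Thickness enters the proof only through \eqref{h2} below.

\begin{lemma}\label{hit}
We have $\Es_{\{x\}}(x)\ge c$. There is $r_\Gamma$ such that, for $x\ne z$,
\begin{align}
\P_x(\tau_z<\infty)&\le C\|x-z\|^{-2},\label{h1}\\
\P_x(\tau_z<\infty)&\le Cm^{-1}\|x-z\|^{-2}\quad\text{if }\|x-z\|\ge r_\Gamma,\label{h2}\\
\P_x(\tau_z<\infty)&\ge c\,d(x,z)^{-\Delta},\label{h3}\\
\P_x(\tau_z<\infty)&\ge c_\Gamma(1+\|x-z\|)^{-2}.\label{h4}
\end{align}
\end{lemma}

\begin{proof}
Let $X_t$ be the walk from $0$ that crosses each edge at rate one. Let $p_t$ be its law and let $G=\int_0^\infty p_t\,dt$. Then $\P_x(\tau_z<\infty)=G(z-x)/G(0)$ and $\Es_{\{x\}}(x)=(\deg\Gamma\cdot G(0))^{-1}$, and $G(0)\ge1/\Delta$.

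Write $X_t=Y_t+Z_t$, where $Y$ collects the steps $\pm e_1,\dots,\pm e_4$. These two processes are independent. The first is a simple random walk on $H\cong\Z^4$, and the second equidistributes modulo $H$. By the local limit theorem on $\Z^4$ \cite[Chapter~2]{LL},
\[
\sup_xp_t(x)\le C\beta_t(1+t)^{-2},\qquad\text{where}\quad\beta_t=\sup_x\P(Z_t\in x+H)\to1/m.
\]
In particular, $G(0)\le C$. To reach $x$ at time $t$, the walk must move a distance $\|x\|/2$ during one half of $[0,t]$. Since $\E\|X_t\|^4\le C(1+t)^2$, this gives
\[
p_t(x)\le C\beta_{t/2}\min\{(1+t)^{-2},\|x\|^{-4}\}.
\]
Integrating in $t$ yields $G(x)\le C\|x\|^{-2}$ and $G(x)\le Cm^{-1}\|x\|^{-2}+C_\Gamma\|x\|^{-4}$. These imply \eqref{h1} and \eqref{h2}.

For \eqref{h3}, write $X_t=\sum_gN_g(t)g$, where $g$ ranges over one generator from each pair $\{g,-g\}$ and the $N_g$ are independent symmetric walks on $\Z$ of rate one or two. Write $z-x=\sum_gk_gg$ with $\sum_g|k_g|=d(x,z)$. At time $d(x,z)^2$, each $N_g$ equals $k_g$ with probability at least $c/d(x,z)$.

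For \eqref{h4}, we may assume that $r=\|z-x\|$ is large. Let $r^2\le t\le2r^2$. By Chebyshev's inequality, with probability at least $1/(4m)$ we have both $Z_t\in z-x+H$ and $\|Z_t\|\le C_\Gamma r$. The local limit theorem for $Y$ then gives $p_t(z-x)\ge c_\Gamma r^{-4}$. Now integrate over these $t$.
\end{proof}

\subsection{Comparison with independent copies}

\begin{lemma}\label{compare}
Let $U$ be the disjoint union of $A$ and $B$, where $|A|\ge2$, and let $x\in A$. Then
\[
\sum_y|r_U(x,y)-r_A(x,y)|\le5\,\frac{\P_x(\tau_B<\infty)}{\P_x(\tau_{A\setminus\{x\}}<\infty)}.
\]
\end{lemma}

\begin{proof}
Write the ratio as $b/h$. We have $|\Es_U(x)-\Es_A(x)|\le b$. Let $\mu(y)$ be the probability that the walk from $x$ hits $U\setminus\{x\}$, and first does so by a step from $y$. Define $\nu(y)$ in the same way for $A$. The two events coincide unless the walk hits $B$, so $\|\mu-\nu\|_1\le2b$. Since $\|\nu\|_1=h$, the normalized measures are within $4b/h$ in $\ell^1$.
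\end{proof}

Given a partition $(A^i)$ of $U_0$, let $(A^i_t)$ be independent copies of HAT started from the parts. A part with one element does not move. We couple these copies with $(U_t)$ by making each move $(x,y)$, for $x\in A^i_t$, simultaneously at rate $\min\{r_{U_t}(x,y),r_{A^i_t}(x,y)\}$. The first unmatched move is the \emph{defect}. Before it, $U_t$ is the disjoint union of the $A^i_t$. After it, we let $U$ and the copies evolve independently. The defect occurs at rate
\[
\sum_i\sum_{x\in A^i_t}\sum_y|r_{U_t}(x,y)-r_{A^i_t}(x,y)|,
\]
which Lemma~\ref{compare} bounds.

\subsection{Formation of dimers and trimers}

\begin{lemma}\label{segments}
From any configuration, finitely many moves of positive rate lead to a segment. For any $a$, finitely many further moves of positive rate lead to a union of segments with two or three elements, at mutual distance at least $a$.
\end{lemma}

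\begin{proof}
Let $\ell$ be an element whose projection has the least first coordinate. We move the other elements to $\ell-e_1,\ell-2e_1,\dots$ in turn. At each step, let $y$ be the next target, and let $x\neq\ell$ have the greatest first coordinate among the unmoved elements. The ray from $x$ in direction $e_1$ is free, so $\Es(x)>0$ by \eqref{h1}.

To transport $x$ to $y$, step to $x+e_1$ and take $K$ steps in direction $e_2$. Follow a translate of a shortest path from $x+e_1$ to $y$, return along $-e_2$ to $y$, and step to $y+e_1$. For large $K$, only the last step hits the remaining set.

A segment is split by treadmilling. If $\{u,u+e_1\}$ is its leftmost pair, we move $u+e_1$ to $u-e_1$, using a parallel line for the transport. Repetition carries the pair as far as we like. We then carry the next pair less far, and so on, until two or three elements remain.
\end{proof}

\begin{lemma}\label{formation}
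For every $a\ge4$ there is $p=p(\Gamma,n,a)>0$ such that, from every configuration with $n$ elements, $U_1$ is $a$-dilute with probability at least $p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{hit}, there is $K_0\ge2$ such that an element farther than $K_0$ from all others has escape probability at least $c$. Activating such an element reduces the number of elements that have no neighbor. After at most $n$ forced moves, every element is therefore within $K_0$ of another.

We define $K_1<\dots<K_n$ inductively. Up to translation, finitely many configurations have at most $n$ elements and diameter at most $nK_j$. For each, fix a sequence of moves as in Lemma~\ref{segments}. Choose $K_{j+1}>K_j$ so large that, whenever $U$ is a union of such sets at mutual distance greater than $K_{j+1}$, their sequences can be performed one after another, with every move keeping half of its rate and with an $a$-dilute result. This is possible by Lemma~\ref{compare} and \eqref{h1}.

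Partition the current configuration into components by linking elements within distance $K_j$. These partitions become coarser as $j$ increases, so they coincide for some $j$ and $j+1\le n$. The parts then have at least two elements, diameter at most $nK_j$, and mutual distance greater than $K_{j+1}$. We force the corresponding moves.
\end{proof}

\subsection{The motion of a dimer or trimer}

It is important that the constants $c$ and $C$ in the next lemma do not depend on the thickness. Put
\[
\omega(A)=\sum_{x\in A}\P_x(\tau_{A\setminus\{x\}}<\infty)^{-1}.
\]

\begin{lemma}\label{small}
Let $(A_t)$ be HAT with $k\in\{2,3\}$ elements.
\begin{enumerate}[(a)]
\item From every $A_0$, the set $A_1$ is a segment with probability at least $c$.
\item $\EE\int_0^T\omega(A_t)\,dt\le CT+C_\Gamma\diam_\Gamma(A_0)^2$.
\item There is a covariance matrix $Q_k$, with $cI\le Q_k\le CI$, such that the following holds for all $T,\eps>0$ and all $s\ge s_0(\Gamma,T,\eps)$. If $\diam_\Gamma(A_0)\le s^{1/2}$ and $z\in A_0$, then $(A_t)$ can be coupled with a Brownian motion $(B_t)$ of covariance $Q_k$ so that, with probability at least $1-\eps$,
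\[
\diam_\Gamma(A_t)\le(2s)^{1/2}\quad\text{and}\quad\max_{x\in A_t}|\bar x-\bar z-B_t|\le\eps s\qquad\text{for all }t\le Ts^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|A|\le3$ and $x\in A$. Each other element lies on at most one of the eight rays from $x$ in the directions $\pm e_i$, and is within $K/2$ of at most one of the points $x\pm Ke_i$. Some ray thus leads freely, in $K$ steps, to a point at distance at least $K/2$ from $A$. Taking $K$ large in \eqref{h1} shows that $\Es_A(x)\ge c$.

At most two activations of elements without neighbors make $A$ connected. The moves in Lemma~\ref{segments} then make it a segment, and their transport paths can be taken to have length at most $C$. This proves (a).

Cut time at the integer times at which $A_t$ is a segment. After an initial piece, we obtain cycles that are i.i.d.\ up to translation. By (a), the duration of each piece and its number $N$ of moves have exponential tails, with constants $c,C$. Each move places an element next to an existing one. So $\diam_\Gamma(A_t)$ is at most $\diam_\Gamma(A_0)+N$ in the initial piece, and at most $2+N$ in a cycle. Use \eqref{h4} for the initial piece and \eqref{h3} for the cycles, at most $T+1$ of which begin by time $T$. This gives (b).

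Let $\xi$ be the displacement of the segment over a cycle. It has exponential tails. It is symmetric, because $x\mapsto(k-1)e_1-x$ is a graph automorphism that fixes $L_k$. We claim that $\PP(\xi=e_i)\ge c$ for each $i\le4$. For $i=1$, move $0$ to $ke_1$. For $i\ne1$ and $k=2$, use the moves $(0,e_1+e_i)$ and $(e_1,e_i)$. For $i\neq1$ and $k=3$, use $(0,e_1+e_i)$, $(2e_1,e_i)$, and $(e_1,2e_1+e_i)$. Each move has rate at least $c$, since the transport can pass through a parallel plane.

Let $Q_k$ be the covariance of $\bar\xi$ divided by the mean duration of a cycle. Then $cI\le Q_k\le CI$. With probability tending to one, no piece that begins by time $Ts^2$ has more than $C\log s$ moves. Part (c) now follows from Donsker's theorem and the law of large numbers for the durations.
\end{proof}

\section{Proof of Proposition \ref{prop climb}}\label{sec climb}

Assume \eqref{standing} and put $\lambda=m^{1/6}$. Then $\lambda\ge(n/c_*)^2$, so $\lambda/n^2$ is as large as we wish. In particular, we take $\lambda\ge10$.

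\subsection{Trials}

Let $U_0$ be $s$-dilute, with parts $A^i$, and pick $z_i\in A^i$. Couple HAT with independent copies started from the parts. The \emph{trial at scale $s$} ends at the first time $\zeta$ at which one of the following occurs:
\begin{itemize}
\item the time reaches $\lambda^2s^2$;
\item the defect;
\item two parts are within distance $s/\lambda$;
\item some $A^i_t$ has $\diam_\Gamma(A^i_t)>(2s)^{1/2}$, or has an element farther than $\lambda^2s$ from $z_i$.
\end{itemize}
The trial \emph{succeeds} if it ends for the first reason only, with the parts at mutual distance at least $2s$. In this case $U_\zeta$ is $2s$-dilute, since a part contains two adjacent vertices after each of its moves.

\begin{lemma}\label{trial}
There is $a=a(\Gamma,n)\geq 2\lambda(r_\Gamma+4)$ such that the following hold for $s\ge a$.
\begin{enumerate}[(a)]
\item The trial fails with probability at most $1/\lambda$.
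\item If $n\ge6$, then $U_t$ is $(s/\lambda)$-wide for all $t\le\zeta$, whether or not the trial succeeds.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{small}(c) to each copy, with $T=\lambda^2$ and $\eps=\lambda^{-2}$. We obtain independent Brownian motions in $\R^4$ which, once translated by the $\bar z_i$, start at least $s$ apart. Their covariances lie between $cI$ and $CI$. Each of the following events therefore has probability at most $C\lambda^{-2}$:
\begin{itemize}
\item two given motions ever come within $2s/\lambda$;
\item two given motions are within $3s$ at time $\lambda^2s^2$;
\item a given motion travels a distance $\lambda^2s/2$ by that time.
\end{itemize}
Outside an event of probability $Cn^2\lambda^{-2}$, the trial can thus fail only by a defect.

By Lemma~\ref{compare} and \eqref{h2}, the defect rate before $\zeta$ is at most $Cnm^{-1}(s/\lambda)^{-2}\sum_i\omega(A^i_t)$. By Lemma~\ref{small}(b), the trial ends with a defect with probability at most
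\[
Cn^2m^{-1}\lambda^2s^{-2}(C\lambda^2s^2+C_\Gamma s)\le Cn^2\lambda^4m^{-1}=Cn^2\lambda^{-2},
\]
provided that $a$ is large. The total is at most $1/\lambda$ when $c_*$ is small.

For (b), take $a$ so large that $(2s)^{1/2}\le(s/\lambda)^{3/5}$. Before $\zeta$, any two parts show that $U_t$ is $(s/\lambda)$-wide. At time $\zeta$, at most one element moves. Since $n\ge6$, there are either at least three parts or exactly two trimers. In both cases, two parts keep at least two of their elements in place.
\end{proof}

Part (b) is the only step that requires $n\ge6$.

\subsection{The climb}

Let $s_j=2^ja$. Starting from any configuration, we divide time into \emph{stages}. A \emph{waiting stage} lasts one unit of time. We perform waiting stages until one of them ends in an $a$-dilute configuration. We then perform trials at scales $s_0,s_1,\dots$ for as long as they succeed. After a failure, we start over with waiting stages. We call this procedure the \emph{climb}.

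Let $\theta_k$ be the first time that a trial at scale $s_k$ begins. For $j<k$, each trial at scale $s_j$ starts a run of $k-j$ successes with conditional probability at least $(9/10)^{k-j}$. Together with Lemma~\ref{formation}, this gives
\begin{equation}\label{counts}
\begin{aligned}
\EE[\text{number of trials at scale $s_j$ before $\theta_k$}]&\le(10/9)^{k-j},\\
\EE[\text{number of waiting stages before $\theta_k$}]&\le C_\Gamma(10/9)^k.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop climb}]
By \eqref{counts},
\[
\EE\theta_k\le C_\Gamma(10/9)^k+\sum_{j<k}\lambda^2s_j^2(10/9)^{k-j}\le C_\Gamma4^k.
\]
From an $a$-dilute configuration, the trials at scales $s_0,\dots,s_k$ all succeed with probability at least $(9/10)^{k+1}$. They then last longer than $4^k$, and the parts remain more than $a/\lambda>2$ apart throughout.
\end{proof}

\section{Proof of Proposition \ref{prop wide}}\label{sec wide}

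A failed trial sends the climb back to its lowest scale. We must show that the diameter is not lost while the climb recovers. To do so, we follow two markers through the successive breakdowns. Throughout this section, $n\ge6$.

\subsection{Markers}

A \emph{marker} is an ordered pair $(u,v)$ of distinct elements of the configuration, and its position is $u$. When $u$ or $v$ is activated and transported to $y$, the marker \emph{jumps} to $(y,z)$, where $z$ is a neighbor of $y$ in the configuration. The size of this jump is $\|y-u\|$. Other moves leave the marker unchanged.

After its first jump, a marker always consists of adjacent vertices. The event on which we condition in \eqref{rates} then has probability at least $1/\Delta$. Moreover, a jump of size at least $r\ge8$ requires the walk to hit an element at distance at least $r/2$. By \eqref{h1} and \eqref{h2}, after the first jump, such jumps occur at rate at most
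\begin{equation}\label{jumps}
Cnr^{-2}\quad\text{for }r\ge8,\qquad\qquad Cnm^{-1}r^{-2}\quad\text{for }r\ge a.
\end{equation}

Suppose that we follow two markers during the climb. Delete the first jump from the path of each. The \emph{cost} of a stage is the sum, over the two resulting paths, of the maximal displacement during that stage.

\begin{lemma}\label{cost}
Given the past, the expected cost of a waiting stage is at most $Cn$, and the expected cost of a trial at scale $s$ is at most $6\lambda^2s$.
\end{lemma}

\begin{proof}
The first claim follows by integrating \eqref{jumps} in $r$. In a trial, a marker that has already jumped lies in a single part, and it stays in that part before time $\zeta$. Its displacement before $\zeta$ is therefore at most $2\lambda^2s$. By \eqref{jumps}, the expected size of a jump at time $\zeta$, other than a first jump, is at most
\[
s+\lambda^2s^2\cdot Cn(ms)^{-1}\le2s\le\lambda^2s.\qedhere
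\]
\end{proof}

\subsection{Rounds}

\begin{lemma}\label{round}
There is $R_*=R_*(\Gamma,n)>1$ such that, from any $R$-wide configuration with $R\ge R_*$, there are a stopping time $T\le\infty$ and a random variable $R'\in[1,\infty]$, determined by time $T$, with
\begin{equation}\label{super}
\EE\big[(R')^{-1/8}\big]\le R^{-1/8}.
\end{equation}
On $\{R'>1\}$, we have $T\ge1$ and
\begin{equation}\label{floor}
\diam(U_t)\ge\min\{R',R/(2\lambda^4)\}\quad\text{for }t\le T.
\end{equation}
On $\{1<R'<\infty\}$, the time $T$ is finite and $U_T$ is $R'$-wide. On $\{R'=\infty\}$, we have $T=\infty$.
\end{lemma}

\begin{proof}
Place markers on the two pairs in the definition of $R$-wide, and start the climb. Let $k$ be the largest integer with $s_k\le R/\lambda^3$. Then $s_k>R/(2\lambda^3)$, and $k\ge0$ if $R_*$ is large. Let $T$ be the first of the following times, with priority given to (i).
\begin{enumerate}[(i)]
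\item A time $t\le\theta_k$ at which the first jump of a marker has size greater than $R/20$, or at which a waiting stage ends and brings the total cost of the waiting stages above $R/10$. In this case, set $R'=1$.
\item A time $t\le\theta_k$ at which a trial at scale $s_j$, $j<k$, ends and brings the total cost of the trials at that scale above $\frac R{10}(3/4)^{k-j}$. Set $R'=s_j/\lambda$.
\item The end of the first failed trial after $\theta_k$. If its scale is $s_j$, set $R'=s_j/\lambda$.
\end{enumerate}
If none of these occurs, set $T=R'=\infty$.

Suppose that $R'>1$. The first waiting stage is then completed, so $T\ge1$. Before $\theta_k$, and apart from the final trial in case (ii), the displacements of the two markers sum to at most
\[
\frac R{10}+\frac R{10}+\frac R{10}\sum_{i\ge1}(3/4)^i=\frac R2.
\]
The diameter is at least $R/2$ at these times. During the final trial in case (ii), and during the trials after $\theta_k$, we use Lemma~\ref{trial}(b) instead. This proves \eqref{floor}, and it shows that $U_T$ is $R'$-wide when $T<\infty$.

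We turn to \eqref{super}. At its first jump, a marker consists of elements within graph distance $R^{3/5}$. By \eqref{h1} and \eqref{h4}, that jump exceeds $R/20$ with probability at most $C_\Gamma R^{6/5-2}$. By \eqref{counts} and Lemma~\ref{cost}, the cost of the waiting stages exceeds $R/10$ with probability at most $C_\Gamma(10/9)^k/R$. Since $2^k\le R$, case (i) has probability at most $C_\Gamma R^{-1/2}$.

By \eqref{counts}, Lemma~\ref{cost}, and Markov's inequality, case (ii) occurs at scale $s_j$ with probability at most
\[
\frac{(10/9)^{k-j}\cdot6\lambda^2s_j}{\frac R{10}(3/4)^{k-j}}\le\frac{60}{\lambda}\Big(\frac{20}{27}\Big)^{k-j}.
\]
Case (iii) occurs at a given scale with probability at most $1/\lambda$. In both cases,
\[
(R')^{-1/8}\le\lambda^{1/2}(2/R)^{1/8}\,2^{(k-j)/8}.
\]
Since $2^{1/8}\cdot\frac{20}{27}<1$, summing over $j$ gives
\[
\EE\big[(R')^{-1/8}\big]\le C_\Gamma R^{-1/2}+C\lambda^{-1/2}R^{-1/8}.
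\]
Choose $c_*$ so that $C\lambda^{-1/2}\le\frac12$, and then choose $R_*$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop wide}]
Let $\varrho=\max\{R_*,2\lambda^4r\}$. We may assume that $R\ge\varrho$, since the bound is otherwise trivial. Starting with $R_0=R$, apply Lemma~\ref{round} repeatedly to obtain $R_1,R_2,\dots$. Stop if $R_i<\varrho$ or $R_i=\infty$. The stopped sequence $R_i^{-1/8}$ is a nonnegative supermartingale, so
\[
\PP(R_i<\varrho\text{ for some }i)\le(\varrho/R)^{1/8}\le C_\Gamma(r/R)^{1/8}.
\]
On the complementary event, the rounds cover all of $[0,\infty)$, and \eqref{floor} keeps the diameter at least $\varrho/(2\lambda^4)\ge r$.
\end{proof}

\section{Proof of Theorem \ref{thm merge}}\label{sec merge}

In this section, $\Gamma$ is any lattice, $n\ge4$, and all constants may depend on $\Gamma$ and $n$. Call a configuration \emph{merged} if it contains a connected set of four elements and, when $n\le5$, is itself connected. We will show that, from every configuration, HAT is merged at some time $t\ge1$ with probability at least $c$. By L\'evy's zero--one law, it is then merged at arbitrarily large times. When $n\le5$, there are finitely many merged configurations up to translation, and each can reach a segment. The theorem follows.

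We start with a hitting estimate. Let $|V|\le n$ and $\emptyset\neq B'\subseteq V$, with $\dist(B',V\setminus B')\ge s/3$. Let $w$ be within $3s$ of $B'$ and at distance at least $K$ from $V$. If $K$ is a large constant, then \eqref{h1} and \eqref{h4} give
\begin{equation}\label{reach}
\begin{aligned}
\P_w(\tau_{B'}<\tau_{V\setminus B'})&\ge\P_w(\tau_{B'}<\infty)-\P_w(\tau_{V\setminus B'}<\infty)\max_{z\in V\setminus B'}\P_z(\tau_{B'}<\infty)\\
&\ge cs^{-2}-CK^{-2}s^{-2}\ge\tfrac c2s^{-2}.
\end{aligned}
\end{equation}

By Lemma~\ref{formation}, we may assume that $U_0$ is $a$-dilute for a large constant $a$. Let $s\ge a$ be the least distance between two parts. Let it be attained by $A$ and $B$, with $|A|\le|B|$. Couple HAT with independent copies started from the parts.

Let $E_t$ be the event that, up to time $t$, there is no defect and each copy stays within $s/4$ of its initial set. By Lemma~\ref{compare}, \eqref{h1}, and Lemma~\ref{small}(b) and (c),
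\[
\PP(E_{\eps s^2}^c)\le C\eps+o(1)\quad\text{as }s\to\infty.
\]
By Lemma~\ref{small}(a), for each $t\ge1$, the copies $A_t$ and $B_t$ are both segments with probability at least some $c_1>0$. Fix $\eps$, and then $a$, so that $\PP(E^c_{\eps s^2})\le c_1/2$ and $\eps a^2\ge2$.

Suppose that $E_t$ occurs and that $A_t$ and $B_t$ are segments. Let $x$ be the rightmost element of $A_t$. The walk from $x$ can go straight to $w=x+Ke_1$. Hence $\Es_{U_t}(x)\ge c$ and, by \eqref{reach}, $x$ is transported next to $B_t$ at rate at least $cs^{-2}$. Such a move is a defect. It therefore occurs, from such a state, with probability at least
\[
\int_1^{\eps s^2}\frac{c_1}2\,cs^{-2}\,dt\ge c'>0.
\]

This move creates a connected set $B'$ with $|B|+1$ elements. If $|A|=3$, then $n\ge6$ and $|B'|=4$, so we are done. If $|A|=2$, then the other element of $A_t$ is now at distance at least $s/3$ from all other elements. It is activated at rate at least $c$, and its walk hits the rest of the configuration with probability at most $Cs^{-2}$. By \eqref{reach}, with probability at least $c$, the next move places it next to $B'$. The resulting connected set has $|B|+2\ge4$ elements, and it is the whole configuration if $n\le5$.\qed

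\section{Inputs to the proof of Theorem \ref{thm pos}}\label{sec fiber}

From now on, $\Gamma=\Z^4\times K_m$. Constants depend only on $n$, and $m$ is large in terms of $n$. A \emph{fiber} is a copy of $K_m$. Steps within a fiber are \emph{vertical}, and the others are \emph{horizontal}. Write $\la x\ra=1+\|x\|$, and define the isolation of $x\in U$ and its truncation by
\[
\rho(x)=\min_{z\in U\setminus\{x\}}\la x-z\ra,\qquad\rho_\ell(x)=\min\{\rho(x),\ell\}.
\]

We will show that elements move between occupied fibers at rates that do not degenerate as $m\to\infty$, whereas new fibers are occupied at rate $O(1/m)$. Distant clusters should then merge before they move appreciably. Two difficulties remain. Isolated elements make long jumps easily, which Lemma~\ref{isolation} controls. Also, a small speed does not suffice over diffusive times, and Section~\ref{sec pos} obtains the necessary cancellation by induction on $n$.

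\subsection{The rates of HAT}

\begin{lemma}\label{fiber rates}
Let $2\le|U|\le n$ and let $x,z\in U$ be distinct.
\begin{enumerate}[(a)]
\item $\Es_U(x)\ge c$ and $\P_x(\tau_z<\infty)\le C\la x-z\ra^{-2}$. Also, $\P_x(\tau_{U\setminus\{x\}}<\infty)\asymp\rho(x)^{-2}$.
\item Given that $x$ is activated, its walk first hits $U\setminus\{x\}$ at $z$ with probability at most $C\rho(x)^2\la x-z\ra^{-2}$. It is transported into the fiber of $z$ with probability at least $c\rho(x)^2\la x-z\ra^{-2}$.
\item Moves into unoccupied fibers occur at total rate at most $C/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the walk cross each edge at rate one. Its projection $\bar X$ is a walk on $\Z^4$, with kernel $q_t$ and Green's function $g(v)\asymp(1+|v|)^{-2}$ \cite[Theorem~4.3.1]{LL}. Independently, its vertical coordinate is resampled uniformly at rate $m$. We abbreviate $g(x,z)=g(\bar z-\bar x)$ and note that $g(x,v)g(v,z)\le Cg(x,z)$.

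The expected number of resamplings that land at $z$ is $g(x,z)$. Since $q_t\le e^8g$, the expected time spent at a vertex $y$ is at most
\[
\int_0^\infty q_t(\bar y-\bar x)(e^{-mt}+m^{-1})\,dt\le Cm^{-1}g(x,y).
\]
Consequently,
\begin{equation}\label{horizontal}
\E_x[\text{number of horizontal steps into }z]\le Cm^{-1}g(x,z),
\end{equation}
and $\P_x(\tau_z<\infty)\le Cg(x,z)$.

Let $V=U\setminus\{x\}$, and let $\eta(v)$ be the number of elements of $V$ in the fiber over $v\in\Z^4$. Given $\bar X$, resamplings land in $V$ at rate $\eta(\bar X_t)$. By Jensen's inequality, the first such resampling lands at $z$ with probability
\begin{align*}
\E_x\int_0^\infty\1\{\bar X_t=\bar z\}\,e^{-\int_0^t\eta(\bar X_s)ds}\,dt
&\ge g(x,z)\exp\Big(-\sum_{v\in V}\frac{g(x,v)g(v,z)}{g(x,z)}\Big)\\
&\ge cg(x,z).
\end{align*}
This resampling is the first visit to $V$, unless the walk entered $V$ earlier by a horizontal step. By \eqref{horizontal}, the exception has probability at most
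\[
Cm^{-1}\sum_{v\in V}g(x,v)g(v,z)\le Cm^{-1}g(x,z).
\]
For large $m$, the walk thus first enters $V$ by a vertical step into $z$ with probability at least $cg(x,z)$. The same argument gives $\Es_U(x)\ge e^{-ng(0)}-C/m$. This proves (a) and (b).

A move into an unoccupied fiber requires the walk to enter $V$ by a horizontal step. So (c) follows from (a) and \eqref{horizontal}.
\end{proof}

\subsection{Isolated elements}

\begin{lemma}\label{isolation}
For $\ell\ge1$, let $\Phi_\ell(U)=\sum_{x\in U}\rho_\ell(x)^2$. Then
\[
\EE_U\int_0^t\Phi_\ell(U_s)\,ds\le C\big(t+\Phi_\ell(U)\big).
\]
\end{lemma}

\begin{proof}
Suppose that $z$ is activated. Afterward, its isolation is at most $2$. For another element $x$, the quantity $\rho_\ell(x)$ can increase only if $\rho(x)=\la x-z\ra<\ell$, in which case $\rho(z)\le\rho(x)$. We claim that the expected increase of $\rho_\ell(x)^2$ is then at most $C\rho(x)\rho(z)$.

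If some $w\in U\setminus\{x,z\}$ has $\la z-w\ra\le2\rho(z)$, then the new isolation of $x$ is at most $\rho(x)+2\rho(z)$, and the claim holds. Otherwise, $\rho(x)=\rho(z)$. Let $\rho'>2\rho(z)$ be the least value of $\la z-w\ra$ over $w\in U\setminus\{x,z\}$. By Lemma~\ref{fiber rates}(b), $z$ lands next to $x$, except with probability $C\rho(z)^2/\rho'^2$. In any case, the new isolation of $x$ is at most $2\rho'$. The claim follows. (If $n=2$, then $z$ always lands next to $x$.)

For a constant $M>1$, define
\[
\Psi(U)=\min\sum_{j=1}^nM^j\rho_\ell(x_j)^2,
\]
where the minimum is over orderings $(x_j)$ of $U$. Any ordering by nonincreasing isolation attains it. Given $z$, choose such an ordering in which $z$ comes last among its ties, in position $j(z)$. Every element whose truncated isolation can increase then has a position $i<j(z)$, and it satisfies
\[
M^i\rho(x_i)\rho(z)\le M^{-1/2}\big(M^i\rho(x_i)^2\cdot M^{j(z)}\rho(z)^2\big)^{1/2}\le M^{-1/2}\Psi(U).
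\]
Keeping this ordering after the move gives an upper bound on the new value of $\Psi$. The expected change of $\Psi$, given that $z$ is activated, is therefore at most
\[
4M^n-M^{j(z)}\rho_\ell(z)^2+CM^{-1/2}\Psi(U).
\]
Activation rates lie in $[c,1]$, and $\sum_zM^{j(z)}\rho_\ell(z)^2\ge\Psi(U)$. For large $M$, the generator $\mathcal L$ of HAT thus satisfies $\mathcal L\Psi\le C-c\Psi$. We conclude by Dynkin's formula, since $\Phi_\ell\le\Psi\le M^n\Phi_\ell$.
\end{proof}

\subsection{Consolidation of two parts}

Let $W(U)$ be the sum of the widths of $U$ in the four horizontal coordinates. Then $\diam(U)\le W(U)$, and $W(U)=0$ exactly when $U$ lies in one fiber. For $\ell\ge1$, let
\[
\sigma_\ell=\inf\{t:\dist(x,U_0)\ge\ell\text{ for some }x\in U_t\}.
\]
Given a partition of $U_0$ into at least two parts, assign each element of $U_t$ to the nearest part of $U_0$, breaking ties by a fixed rule. Let $\chi$ be the first time that all elements are assigned to the same part. If the initial parts are at least $4\ell$ apart, then the current parts are at least $2\ell$ apart before $\sigma_\ell$.

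\begin{lemma}\label{consolidate}
There are constants $p>0$ and $W_0$ with the following property. Let $W=W(U)\ge W_0$, let $\ell=W/(16n)$, and let $U$ be partitioned into $A$ and $B$ with $\dist(A,B)\ge4\ell$. Then
\[
\PP_U(\sigma_\ell\wedge\chi\le nW^2)\ge p.
\]
\end{lemma}

\begin{proof}
Before $\sigma_\ell\wedge\chi$, the two current parts are at least $2\ell$ apart and the diameter is at most $C\ell$. It suffices to show that, from any such state, with probability at least $c$, within time $1+\ell^2$ either $\sigma_\ell\wedge\chi$ occurs or the first part loses an element. We can then repeat this at most $n$ times.

Consider an element that is alone in its fiber. If it is also alone in its part, then its activation causes $\chi$. Otherwise, Lemma~\ref{fiber rates} shows that it moves to the fiber of the nearest element of its own part at rate at least $c$. By forcing at most $n$ such moves in one unit of time, we cause $\chi$, or we reach a state with $\rho\equiv1$ in which the sizes of the parts are unchanged.

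Restart the clock in this state. Let $\zeta$ be the first time that an element changes parts, or $\sigma_\ell$ if this is earlier. By Lemma~\ref{fiber rates}(b), elements change parts at rate at most $C\ell^{-2}\Phi_\ell(U_t)$. By Lemma~\ref{isolation}, one does so by time $\eps\ell^2\wedge\sigma_\ell$ with probability at most $C(\eps+\ell^{-2})$. This is at most $\frac12$ for a small constant $\eps\le1$ and large $W_0$.

It follows that $\sigma_\ell\le\eps\ell^2$ with probability at least $\frac14$, or that $\zeta>\eps\ell^2$ with probability at least $\frac14$. In the first case, we are done. In the second, note that elements move from the first part to the second at rate at least $c\ell^{-2}$. Such a move occurs at a time $\zeta\le\eps\ell^2$ with probability at least
\[
c\ell^{-2}\,\EE[\zeta\wedge\eps\ell^2]\ge c\eps/4.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm pos}}\label{sec pos}

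Call an integer $k\ge2$ \emph{slow} if, for every $K>0$,
\[
\lim_{m\to\infty}\ \sup_{\ell\ge1}\ \sup_{|U|=k}\PP_U(\sigma_\ell\le K\ell^2)=0.
\]
By Lemma~\ref{fiber rates}(c), this probability is at most $CK\ell^2/m$. We may therefore ignore any bounded range of $\ell$ in such estimates.

Fix $n\ge2$. In the next three lemmas, we assume that every $k$ with $2\le k<n$ is slow. This assumption is vacuous when $n=2$.

\begin{lemma}\label{split}
For every $K>0$, we have $\PP_U(\sigma_\ell\le K\ell^2\wedge\chi)\to0$ as $m\to\infty$. The convergence is uniform over $\ell\ge1$ and over $n$-element sets $U$ partitioned into at least two parts at mutual distance at least $4\ell$.
\end{lemma}

\begin{proof}
Until $\sigma_\ell\wedge\chi$, couple HAT with independent copies started from its nonempty parts. After each defect, restart the coupling from the current parts. Every copy has fewer than $n$ elements.

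If $\rho(x)<\ell$, then a nearest element to $x$ lies in the part of $x$. By Lemmas~\ref{compare} and~\ref{fiber rates}(a), $x$ then contributes at most $C\rho(x)^2\ell^{-2}$ to the defect rate. Any other element contributes at most $2$. The defect rate is thus at most $C\ell^{-2}\Phi_\ell(U_t)$. By Lemma~\ref{isolation}, the expected number of defects by time $K\ell^2\wedge\sigma_\ell\wedge\chi$ is at most $C(K+1)$.

Given $\eps>0$, fix an integer $J\ge C(K+1)/\eps$. With probability at least $1-\eps$, there are fewer than $J$ defects. We may assume that $\ell\ge2J$. The first $J$ couplings involve at most $nJ$ copies. By slowness, with probability $1-o(1)$, none of them reaches distance $\ell/(2J)$ from its initial set within time $K\ell^2$. Each defect extends the range by at most one. On these events, every element stays at distance less than $\ell/2+J\le\ell$ from $U$.
\end{proof}

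Let $\Theta$ be the first time that $U_t$ lies in one fiber, and let
\[
D=\sup_{t\le\Theta}\ \max_{x\in U_t}\dist(x,U_0).
\]

\begin{lemma}\label{collapse}
For all large $m$ and every $n$-element set $U$,
\[
\EE_U\Theta\le CW(U)^2\qquad\text{and}\qquad\EE_UD^2\le CW(U)^2.
\]
\end{lemma}

\begin{proof}
Let $W=W(U)\ge1$. We construct a stopping time $\zeta\le nW^2$, up to which all elements stay within distance $W$ of $U$, such that
\begin{equation}\label{drift}
\EE_U\big[W(U_\zeta)^2\big]\le(1-c)W^2.
\end{equation}
Take $p$ and $W_0$ from Lemma~\ref{consolidate}. Fix $\eps\le1/(16n)$ with $(1+16\eps)^2\le1+p/(16n)$, and increase $W_0$ so that $\eps W_0\ge1$.

Suppose that $W\ge W_0$. In some coordinate, $U$ has width at least $W/4$, and hence a gap of width at least $W/(4n)$. Partition $U$ at this gap, and let
\[
\zeta=nW^2\wedge\chi\wedge\sigma_{\eps W}.
\]
Up to time $\zeta$, all elements are within $2\eps W$ of $U$, so $W(U_\zeta)\le(1+16\eps)W$. By Lemmas~\ref{consolidate} and~\ref{split}, for large $m$ we have $\zeta=\chi<\sigma_{\eps W}$ with probability at least $p/2$. On this event, one side of the gap is empty, and $W(U_\zeta)\le(1+16\eps-\frac1{4n})W$. Therefore
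\[
\EE_U\big[W(U_\zeta)^2\big]\le\Big((1+16\eps)^2-\frac p{8n}\Big)W^2\le\Big(1-\frac p{16n}\Big)W^2.
\]

Suppose that $W<W_0$. Let $\zeta$ be the least of $1$, $\Theta$, and the first time of a move into an unoccupied fiber. By Lemma~\ref{fiber rates}, we can force all elements into one occupied fiber, so $W(U_\zeta)=0$ with probability at least $c$. The value of $W$ increases with probability at most $C/m$, and then only by one. So \eqref{drift} again holds for large $m$.

Iterate this construction until $W=0$. The successive values $W_i$, with $W_1=W$, satisfy $\EE W_i^2\le(1-c)^{i-1}W^2$. The lemma follows because $\Theta\le n\sum_iW_i^2$ and $D\le\sum_iW_i$.
\end{proof}

\begin{lemma}\label{slow}
The integer $n$ is slow.
\end{lemma}

\begin{proof}
Fix $K>0$ and $\delta\in(0,\frac14)$. We may assume that $\ell\ge1/\delta$. We bound the distance traveled by time $K\ell^2$ in three phases.

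First, partition $U$ into components by linking elements at distance less than $4\delta\ell$. Each component has diameter at most $4n\delta\ell$. If there are several, apply Lemma~\ref{split} with $\delta\ell$ in the place of $\ell$. With probability $1-o(1)$, the elements stay within $\delta\ell$ of $U$ until time $K\ell^2\wedge\chi$. We may thus assume that we have reached a configuration with $W\le C\delta\ell$, having traveled less than $\ell/4$.

Second, run HAT until it lies in one fiber. By Lemma~\ref{collapse}, it travels less than $\ell/4$ in this phase, except with probability $C\delta^2$.

Third, restart the clock and divide the remaining time into cycles. A cycle waits for a move out of the current fiber, and then continues until the configuration again lies in one fiber. Let $\xi_i\in\Z^4$ be the displacement of the fiber over cycle $i$. Let $D_i\ge|\xi_i|$ be the greatest distance from the starting fiber that is reached during the cycle.

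Condition on the earlier cycles and on the waiting time of cycle $i$. Then $\xi_i$ is symmetric, because reflection in the starting fiber is a graph automorphism that fixes the configuration. Also, $\EE D_i^2\le C$ under this conditioning, by Lemma~\ref{collapse}.

Let $\nu$ be the number of cycles whose wait ends by time $K\ell^2$. By Lemma~\ref{fiber rates}(c), $\EE\nu\le CK\ell^2/m$. The sums $\sum_{i\le j}\xi_i\1\{i\le\nu\}$ form a martingale, so Doob's inequality gives
\[
\EE\max_{j\le\nu}\Big|\sum_{i\le j}\xi_i\Big|^2+\EE\max_{i\le\nu}D_i^2\le C\,\EE\nu\le CK\ell^2/m.
\]
HAT therefore travels less than $\ell/2$ in this phase, except with probability $CK/m$.

Altogether, $\PP_U(\sigma_\ell\le K\ell^2)\le C\delta^2+o(1)$ as $m\to\infty$, uniformly in $U$ and $\ell$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm pos}]
By Lemma~\ref{slow} and induction, every integer $k\ge2$ is slow. So Lemma~\ref{collapse} holds for every $n$. Up to translation, finitely many $n$-element sets lie in one fiber, and one move from such a set leads to $W\le1$. By Lemma~\ref{collapse}, the expected time to return to this finite collection is finite. Each of its members can reach a segment by Lemma~\ref{segments}. Hence HAT is positive recurrent.
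\end{proof}

\begin{thebibliography}{9}

\bibitem{BBP}
M.~Bieniek, K.~Burdzy, and S.~Pal,
\emph{Extinction of Fleming--Viot-type particle systems with strong drift},
Electron.\ J.\ Probab.\ \textbf{17} (2012). arXiv:1111.0078.

\bibitem{Cal}
J.~Calvert,
\emph{Existence of a phase transition in harmonic activation and transport},
Electron.\ J.\ Probab.\ \textbf{28} (2023). arXiv:2110.13893.

\bibitem{Cal2}
J.~Calvert,
\emph{Critical numerosity in collective behavior},
arXiv:2302.01919 (2023).

\bibitem{CGH}
J.~Calvert, S.~Ganguly, and A.~Hammond,
\emph{Collapse and diffusion in harmonic activation and transport},
Forum Math.\ Sigma \textbf{11} (2023). arXiv:2110.13895.

\bibitem{LL}
G.~F.~Lawler and V.~Limic,
\emph{Random Walk: A Modern Introduction},
Cambridge University Press, 2010.

\bibitem{WS}
T.~A.~Witten and L.~M.~Sander,
\emph{Diffusion-limited aggregation, a kinetic critical phenomenon},
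Phys.\ Rev.\ Lett.\ \textbf{47} (1981), 1400--1403.

\end{thebibliography}

\end{document}
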